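\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\epsilon{\varepsilon}
\def\del{\partial}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Jac}{\mathcal{S}}
\DeclareMathOperator{\T}{\mathcal{T}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\title{Sandpiles, spanning trees, and duality without the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rotor-routing makes the spanning trees of a plane graph into a torsor for its
sandpile group. Chan, Glass, Macauley, Perkinson, Werner, and Yang proved that
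this structure is compatible with plane duality. Their theorem has since been
extended to balanced plane digraphs and to quasi-trees on orientable surfaces.

We show that no embedding is needed. Let $G$ and $H$ be any two connected graphs
on the same set of oriented edges. We attach to them a sandpile group, together
with a rotor-routing process on those spanning trees of $G$ whose complements are
spanning trees of $H$. Under the necessary condition that the order of the group
is the number of these trees, the process defines a simply transitive action that
requires no root and is compatible with exchanging $G$ and $H$. It follows, for
example, that the Kasteleyn cokernel of every planar bipartite graph with a perfect
matching acts simply transitively on its perfect matchings. We also construct
actions compatible with duality for all Pfaffian pairs of lattices.
\end{abstract}

\maketitle

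%%==========================================================
\section{Introduction}
%%==========================================================

Let $G$ be a connected multigraph. Its {\em sandpile group} $\Jac(G)$ has as many
elements as $G$ has spanning trees. Given a root vertex and a cyclic order of the
edges at each vertex, Holroyd, Levine, M\'esz\'aros, Peres, Propp, and
Wilson~\cite{rotor} explain this equality by a simply transitive action, computed
by a process called {\em rotor-routing}. (Definitions are given in
Section~\ref{S:prelim}.)

Suppose that the cyclic orders come from an embedding in the plane. Then the root
is irrelevant, by a theorem of Chan, Church, and Grochow~\cite{CCG}. Confirming a
conjecture of Baker, Chan, Glass, Macauley, Perkinson, Werner, and
Yang~\cite[Theorem~3.1]{CGMPWY} proved that the actions for $G$ and for its plane
dual $G^*$ correspond when each tree is matched with its complement. Baker and
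Wang~\cite{BW} gave another proof.

This theorem has been extended in two directions. K\'alm\'an, Lee, and
T\'othm\'er\'esz~\cite{KLT} stay in the plane and allow balanced digraphs. Baker,
Ding, and Kim~\cite{BDK} allow any orientable surface and replace spanning trees by
quasi-trees; T\'othm\'er\'esz~\cite{Tot} identified their action with rotor-routing
on the medial digraph. In each case it is a surface that supplies both the action
and the dual object. Away from surfaces, there are actions for regular
matroids~\cite{BBY} and regular orthogonal matroids~\cite{BDK}, which depend on a
choice of signature.

In this paper, we replace $G^*$ by an {\em arbitrary} connected graph $H$ having
the same oriented edges as $G$. Neither graph has to be planar, and their matroids
need not be dual. The pair has a sandpile group $\Jac(G,H)$ and a set $\T(G,H)$ of
spanning trees of $G$ whose complements are spanning trees of $H$. We define a
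rotor-routing process in which the cycles of $H$ take the place of the cyclic
orders. Our main result says that as soon as $\Jac(G,H)$ and $\T(G,H)$ have the
same size, this process gives a simply transitive action, involving no further
choices, which agrees with the action obtained from $(H,G)$. No weaker hypothesis
is possible. The result is stated as Theorem~\ref{thm:main}, and
Figure~\ref{fig:intro} shows a small example.

The case $H=G^*$ is the theorem of \cite{CGMPWY}. Other choices of $H$ give the
rotor-routing action of every digraph with a sink, and hence the action on
quasi-trees in every genus; each of these thereby acquires a dual process. Further
choices give actions on perfect matchings and on forests with prescribed
connections. In particular, Kuperberg~\cite{Kup} raised the problem of explaining
bijectively why the Kasteleyn cokernel of a planar bipartite graph has as many
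elements as the graph has perfect matchings. Taylor~\cite{Tay} found a simply
transitive action for graphs arising from Temperley's bijection.
Corollary~\ref{cor:matchings} gives one for every bipartite graph with a Pfaffian
signing, and so for every planar one with a perfect matching.

Section~\ref{S:prelim} contains the definitions, and Section~\ref{S:main} the proof
of the main theorem. The proof uses the {\em angle} between two trees, an idea
from \cite{CGMPWY}. We write the angle as a sum over edges that mentions neither a
root nor a cyclic order; for $H=G^*$, this is essentially the canonical description
of the action found in \cite{KLT}. The main step is to show that a routed chip
reaches its destination, which we do by following the sign of a determinant along
its route. Arguments of this kind go back to Lemke and Howson~\cite{LH} and
Shapley~\cite{Sha}. Section~\ref{S:examples} treats the special cases above. In
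Section~\ref{S:lattices} we remove the graphs as well, and obtain actions
compatible with duality for all Pfaffian pairs of lattices, at the cost of a
generic auxiliary choice.

We also point out a related phenomenon in topology. The generators of a strong
Heegaard diagram are the perfect matchings of a Pfaffian bipartite graph, and they
are in bijection with the $\mathrm{Spin}^c$ structures of a three-manifold, which
form a torsor for its first homology~\cite{GL,OS}. This anticipates
Corollary~\ref{cor:matchings} for the graphs that arise in this way, and the group
ring argument of Section~\ref{S:lattices} is modeled on the Fox calculus used in
that subject.

\begin{figure}
\begin{tikzpicture}[>=latex,
 vx/.style={circle,draw,inner sep=1pt,minimum size=14pt},
 lb/.style={fill=white,inner sep=1.5pt,font=\small}]
\node[vx] (u) at (0,2.2) {$u$};
\node[vx] (v) at (3,2.2) {$v$};
\node[vx] (q) at (1.5,0) {$q$};
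\draw[->] (u) to[bend left=18] node[lb] {1} (v);
\draw[->,ultra thick] (u) to node[lb] {2} (q);
\draw[->] (v) to[bend left=18] node[lb] {3} (u);
\draw[->,ultra thick] (v) to[bend right=12] node[lb] {4} (q);
\draw[->] (v) to[bend left=25] node[lb] {5} (q);
\node at (-0.3,0.5) {$G$};
\begin{scope}[shift={(5.5,0)}]
\node[vx] (a) at (0,1.1) {$a$};
\node[vx] (o) at (2.2,1.1) {$o$};
\node[vx] (b) at (4.2,2.2) {$b$};
\node[vx] (c) at (4.2,0) {$c$};
\draw[->,ultra thick] (o) to[bend right=30] node[lb] {1} (a);
\draw[->] (a) to[bend right=30] node[lb] {2} (o);
\draw[->,ultra thick] (b) to node[lb] {3} (o);
\draw[->] (c) to node[lb] {4} (b);
\draw[->,ultra thick] (o) to node[lb] {5} (c);
\node at (5,0.5) {$H$};
\end{scope}
\end{tikzpicture}
\caption{A pair with $\Jac(G,H)\cong\Z/5$, with the tree $T=\{2,4\}$ and its
complement in bold. Routing a chip from $u$ to $q$ takes it through $u,a,v,c,q$ and
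turns $T$ into $\{1,5\}$. Duality matches $[u-q]$ with $[a-o]$. Routing a chip from
$a$ to $o$ takes it through $a,v,c,q,o$ and turns $\{1,3,5\}$ into $\{2,3,4\}$. The
two resulting trees are again complementary.}
\label{fig:intro}
\end{figure}

%%==========================================================
\section{Preliminaries}\label{S:prelim}
%%==========================================================

\subsection{The sandpile group of a pair}\label{subsec:group}
All graphs are finite and may have loops and multiple edges. A {\em pair} $(G,H)$
consists of connected graphs $G=(V,E)$ and $H=(F,E)$ with disjoint vertex sets and
a common edge set, each edge being oriented in both graphs. A {\em dart} is an
element $d=\pm e$ of the free abelian group $\Z E$, where $e\in E$. We write
$|d|=e$, and define $\sigma(d)=\pm1$ by $d=\sigma(d)|d|$. In either graph
$X\in\{G,H\}$, the dart $d$ has a tail $d_X^-$ and a head $d_X^+$, and negating $d$
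exchanges the two. Paths, cycles, and trees are not required to respect the
orientations.

Let $\Div(X)$ be the free abelian group on the vertices of $X$, and let $\Div^0(X)$
be the subgroup of elements whose coefficients sum to zero. The boundary map
\[
\del_X\colon \Z E\to\Div^0(X),\qquad e\mapsto e_X^+-e_X^-,
\]
is onto, and its kernel is the cycle lattice $\C(X)$. The {\em sandpile group} of
the pair is
\[
\Jac(G,H)=\Div^0(G)/\del_G\C(H)\;\cong\;\Z E/(\C(G)+\C(H)).
\]

It is convenient to place this group inside
\[
P=\bigl(\Div(G)\oplus\Div(H)\bigr)\big/\langle \del_Ge-\del_He : e\in E\rangle.
\]
Let $P^0$ be the image in $P$ of $L=\Div^0(G)\oplus\Div^0(H)$. Because $\del_H$ is
onto, each element of $P^0$ is represented by some $D\in\Div^0(G)$. Such a $D$
vanishes in $P$ exactly when $D=\del_Gc$ for some $c\in\Z E$ with $\del_Hc=0$. We
may therefore identify $\Jac(G,H)$ with $P^0$.

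\subsection{Complementary spanning trees}
Let $\T(G,H)$ be the set of $T\subseteq E$ such that $T$ is a spanning tree of $G$
and $E\setminus T$ is a spanning tree of $H$.

\begin{defn}
The pair $(G,H)$ is {\em coherent} if $|\Jac(G,H)|=|\T(G,H)|$.
\end{defn}

Suppose that $\T(G,H)$ is nonempty, as it is for a coherent pair. Then $L$ has rank
$|E|$. Fix a basis of $L$ and an ordering of $E$. For $T\subseteq E$, let
$\epsilon(T)$ be the determinant of the matrix whose column $e$ is $\del_Ge$ if
$e\in T$ and $\del_He$ if $e\notin T$. The boundaries of the edges of a spanning
tree of $X$ are a basis of $\Div^0(X)$, while those of a cycle are dependent. So
$\epsilon(T)=\pm1$ for $T\in\T(G,H)$, and $\epsilon(T)=0$ otherwise.

\begin{lem}\label{lem:coherent}
A pair with $\T(G,H)\neq\emptyset$ is coherent if and only if $\epsilon$ is
constant on $\T(G,H)$.
\end{lem}

\begin{proof}
The group $P^0$ is the cokernel of the square matrix with columns
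$\del_Ge-\del_He$. By multilinearity, this matrix has determinant
$(-1)^{|F|-1}\sum_T\epsilon(T)$. Hence $P^0$ is infinite if the sum vanishes, and
has order $|\sum_T\epsilon(T)|$ if it does not.
\end{proof}

\subsection{Rotor-routing}\label{subsec:rotor}
We first recall the classical process from \cite[\S3]{rotor}. Take a digraph in
which a vertex $q$ can be reached from every vertex, and cyclically order the edges
leaving each $v\ne q$. The sandpile group with sink $q$ is the quotient of $\Div^0$
by the elements $\sum_{e^-=v}\del e$ for $v\neq q$. Its order is the number of
{\em arborescences}, that is, spanning trees directed towards $q$. An arborescence
$T$ selects an outgoing edge $\rho(v)$, the {\em rotor}, at each $v\ne q$. To
{\em fire} $v$ is to advance $\rho(v)$ to the next edge and send one chip from $v$
along that edge. Represent a class by a divisor $D$ that is nonnegative away from
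$q$, and fire vertices holding chips until the divisor is zero. The rotors then form
an arborescence $[D]\cdot_qT$, and this defines a simply transitive action. A
{\em ribbon graph}, meaning an undirected graph with a cyclic order of the darts
leaving each vertex, is treated as the digraph whose edges are its darts. The
group is then $\Jac(G)$, and the arborescences correspond to the spanning trees.

Now let $(G,H)$ be a pair, let $T\in\T(G,H)$, and let $w\neq q$ be vertices of $G$.
We define how to {\em route a chip from $w$ to $q$}. Add to $G$ an auxiliary edge
$e_0\notin E$ joining $w$ and $q$. At each stage, every edge is {\em owned} by one
of the two graphs, and the chip {\em sits on} a dart $d$ in one of the graphs $X$;
we then say that it is at the vertex $d_X^-$. Initially $G$ owns $T\cup\{e_0\}$,
the graph $H$ owns $E\setminus T$, and the chip sits in $G$ on the dart of $e_0$
with tail $w$. The following condition holds at the start and will be maintained.
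\begin{quote}
$(*)$ The graph containing the chip owns a connected spanning subgraph with
exactly one cycle, and the chip sits on a dart of that cycle. The other graph owns
a spanning tree.
\end{quote}
Each vertex of a cycle is the tail of exactly two darts of the cycle; for a loop,
these are its two orientations. So the following rule makes sense.
\begin{quote}
{\bf Move.} If the chip sits on $d$ in $X$, let $d'$ be the other dart of the cycle
with tail $d_X^-$. If $|d'|=e_0$, stop. Otherwise hand the edge $|d'|$ to the other
graph, and seat the chip on $d'$ in that graph.
\end{quote}
After a move, $X$ owns a spanning tree and the other graph owns a spanning tree
together with $|d'|$, so $(*)$ still holds. If the process stops, then the chip is
at $w$ or $q$, and $e_0$ lies on the cycle in $G$. The edges of $E$ owned by $G$
then form an element of $\T(G,H)$, which we call the {\em outcome}.
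Lemma~\ref{lem:digraph} will show that the classical walk of a chip is a special
case of this process.

\subsection{Duality}\label{subsec:duality}
The {\em dual} of the pair $(G,H)$ is $(H,G)$. Complementation is a bijection
\[
\delta\colon\T(G,H)\to\T(H,G).
\]
The two pairs have the same group $P$, and identifying both sandpile groups with
$P^0$ gives an isomorphism
\[
\phi\colon\Jac(G,H)\to\Jac(H,G),\qquad[\del_Ge]\mapsto[\del_He].
\]
In particular, the dual of a coherent pair is coherent.

The motivating example comes from a connected ribbon graph $G$, cellularly embedded
in a closed oriented surface, and its geometric dual $G^*$. We follow the
conventions of \cite{CGMPWY}. For a dart $d$, the head $d_{G^*}^+$ is the face just
before $d$ in the cyclic order at $d_G^-$, and the tail $d_{G^*}^-$ is the face just
after it. The cyclic orders of $G^*$ come from the opposite orientation of the
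surface. With this choice, the same construction applied to $G^*$ returns the pair
$(G^*,G)$.

The sum of the darts leaving a vertex of $G$ lies in $\C(G^*)$, so $\Jac(G,G^*)$ is
a quotient of $\Jac(G)$. On the sphere these sums generate $\C(G^*)$, so the two
groups are equal, and $\T(G,G^*)$ consists of all spanning trees of $G$. In that
case the pair is coherent, and $\phi$ and $\delta$ are the maps used in
\cite{CGMPWY}.

%%==========================================================
\section{Compatibility of rotor-routing with duality of pairs}\label{S:main}
%%==========================================================

A simply transitive action of $\Jac(G,H)$ on $\T(G,H)$ can exist only if the pair is
coherent. Our main theorem says that nothing more is required.

\begin{thm}\label{thm:main}
Let $(G,H)$ be a coherent pair. There is a unique action $\mu_{G,H}$ of $\Jac(G,H)$
on $\T(G,H)$ such that, for all vertices $w\neq q$ of $G$, the tree $[w-q]\cdot T$
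is the outcome of routing a chip from $w$ to $q$ starting from $T$. This action is
simply transitive, and the following square commutes:
\[
\xymatrix@C=4em{
\Jac(G,H)\times\T(G,H)\ar[r]^-{\mu_{G,H}}\ar[d]_{\phi\times\delta}
 &\T(G,H)\ar[d]^{\delta}\\
\Jac(H,G)\times\T(H,G)\ar[r]^-{\mu_{H,G}}&\T(H,G).}
\]
\end{thm}

The proof takes up the remainder of this section. The relations defining $P$ say
that $e_G^--e_H^-=e_G^+-e_H^+$ for every edge $e$. Thus the element
\[
m(e)=d_G^--d_H^-\in P
\]
is the same for both darts $d=\pm e$. For $A\subseteq E$, put
$m(A)=\sum_{e\in A}m(e)$.

\begin{defn}\label{def:angle}
The {\em angle} between $T,T'\in\T(G,H)$ is
\[
\angle(T,T')=m(T')-m(T).
\]
It lies in $P^0=\Jac(G,H)$, since $|T|=|T'|$.
\end{defn}

Note that $\angle(T,T')+\angle(T',T'')=\angle(T,T'')$. The next three lemmas hold
for all pairs, coherent or not.

\begin{lem}\label{lem:duality}
For $T,T'\in\T(G,H)$, we have $\phi(\angle(T,T'))=\angle(\delta T,\delta T')$, where
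the second angle is taken in the pair $(H,G)$.
\end{lem}

\begin{proof}
Exchanging $G$ and $H$ replaces $m$ by $-m$. Hence, in $P$,
\[
\angle(\delta T,\delta T')=-m(E\setminus T')+m(E\setminus T)=m(T')-m(T).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:stops}
Starting from any $T\in\T(G,H)$, the process of routing a chip from $w$ to $q$
stops. If its outcome is $T'$ and the chip ends at $x\in\{w,q\}$, then
$\angle(T,T')=[x-w]$.
\end{lem}

\begin{proof}
A state of the process records who owns each edge and where the chip sits. A move
can be undone in only one way: if it leaves the chip on $d'$, we return $|d'|$ to
the other graph $X$, and seat the chip on the second dart with tail $(d')_X^-$ of
the resulting cycle. Moreover, the initial state does not result from any move,
since $e_0$ is never handed over. So no state occurs twice. There are finitely many
states, and the process stops.

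Let $A$ denote the set of edges of $E$ owned by $G$ at a given stage, and let $y$ be
the vertex holding the chip. A move from $G$ to $H$ along a dart $d$ subtracts
$d_G^--d_H^-$ from both $m(A)$ and $y$. A move from $H$ to $G$ along $d$ adds this
element to both. Hence $m(A)-y\in P$ is constant, and $m(T')-x=m(T)-w$.
\end{proof}

We come to the main lemma, which determines where the chip ends.

\begin{lem}\label{lem:sign}
In Lemma~\ref{lem:stops}, we have $x=q$ if and only if $\epsilon(T')=\epsilon(T)$.
\end{lem}

\begin{proof}
Let $d_i$ be the dart on which the chip is seated by the $i$th move. The chip starts
and ends in $G$, and it moves at least once because $e_0$ is not a loop. So these
darts are $d_1,\dots,d_{2k}$ for some $k\ge1$.

Put $z=q-w\in L$, and define a square matrix $M_i$ as follows. Its column $|d_i|$ is
$\sigma(d_i)z$. For every other $e\in E$, its column $e$ is $\del_Xe$, where $X$ is
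the graph that owns $e$ during the $i$th move. We claim that
\begin{equation}\label{eq:alternate}
\det M_{i+1}=-\det M_i\qquad(1\le i<2k).
\end{equation}
Let $X$ be the graph containing the chip between moves $i$ and $i+1$. Then $d_i$ and
$d_{i+1}$ are distinct darts of the cycle owned by $X$, with the same tail in $X$.
If $|d_i|=|d_{i+1}|$, then $d_{i+1}=-d_i$, so $M_{i+1}$ is obtained from $M_i$ by
negating one column, and the claim holds.

Otherwise, the two matrices agree outside columns $|d_i|$ and $|d_{i+1}|$. In both
matrices, multiply these columns by $\sigma(d_i)$ and $\sigma(d_{i+1})$,
respectively. They become
\[
(z,\ \del_Xd_{i+1})\ \text{ in }M_i,\qquad(\del_Xd_i,\ z)\ \text{ in }M_{i+1}.
\]
When the cycle is traversed in the direction of $d_{i+1}$, it uses the dart $-d_i$.
Its boundary is zero, so $\del_Xd_{i+1}-\del_Xd_i$ is a combination of the boundaries
of its other edges. Each of these boundaries is either one of the remaining columns
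or, in the case of $e_0$, equal to $\pm z$. We may therefore replace
$\del_Xd_{i+1}$ by $\del_Xd_i$ in the first matrix without changing its
determinant. The matrices now differ by a transposition of columns, which proves
\eqref{eq:alternate}.

It remains to examine the two ends of the sequence. The path in $T$ from $w$ to $q$
begins with $d_1$, so $z-\del_Gd_1$ is a combination of the columns $\del_Ge$ with
$e\in T\setminus\{|d_1|\}$. Hence $\det M_1=\epsilon(T)$, and
$\det M_{2k}=-\epsilon(T)$ by \eqref{eq:alternate}. Similarly, the path in $T'$ from
$x$ to the other end of $e_0$ begins with $d_{2k}$. This path has boundary $z$ if
$x=w$ and $-z$ if $x=q$. Thus $\det M_{2k}=\epsilon(T')$ if $x=w$, and
$\det M_{2k}=-\epsilon(T')$ if $x=q$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:coherent} and~\ref{lem:sign}, a chip routed from $w$ to $q$ always
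ends at $q$. By Lemma~\ref{lem:stops}, the starting tree $T$ and the outcome $T'$
therefore satisfy
\begin{equation}\label{eq:generator}
\angle(T,T')=-[w-q].
\end{equation}
Fix $T_0\in\T(G,H)$, and consider the map $T\mapsto\angle(T_0,T)$ from $\T(G,H)$ to
$\Jac(G,H)$. By \eqref{eq:generator}, its image is closed under adding $[q-w]$ for
every ordered pair of vertices of $G$. So the map is onto. Since the two sets have
the same size, it is a bijection.

Consequently, for each $[D]$ and $T$ there is exactly one tree $[D]\cdot T$ with
\begin{equation}\label{eq:action}
\angle(T,[D]\cdot T)=-[D].
\end{equation}
Additivity of angles shows that this is a simply transitive action. It is computed
by routing, by \eqref{eq:generator}, and it is the only such action because the
classes $[w-q]$ generate the group.

All of this applies to the coherent pair $(H,G)$ as well. By
Lemma~\ref{lem:duality},
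\[
\angle\bigl(\delta T,\delta([D]\cdot T)\bigr)=\phi\bigl(\angle(T,[D]\cdot T)\bigr)
=-\phi([D]).
\]
Comparing with \eqref{eq:action} for $(H,G)$ gives
$\delta([D]\cdot T)=\phi([D])\cdot\delta T$.
\end{proof}

%%==========================================================
\section{Trees, matchings, and forests}\label{S:examples}
%%==========================================================

\subsection{Plane graphs}
We first check that Theorem~\ref{thm:main} contains the plane duality theorem. The
following is a version of \cite[Lemmas~3.2 and~3.4]{CGMPWY}.

\begin{lem}\label{lem:ribbon}
Let $G$ be a connected ribbon graph of any genus, let $q$ be a vertex, and let $T$
be a spanning tree. For $[D]\in\Jac(G)$, we have $m([D]\cdot_qT)-m(T)=-[D]$ in
$\Jac(G,G^*)$.
\end{lem}

\begin{proof}
Suppose that firing $v$ advances its rotor from the dart $d$ to the dart $d'$. Both
have tail $v$ in $G$, and the face after $d$ is the face before $d'$. So
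\[
m(|d'|)-m(|d|)=d_{G^*}^--(d')_{G^*}^-=\del_{G^*}d'=\del_Gd'
\]
in $P$. The firing also adds $\del_Gd'$ to the divisor. Thus
$\sum_{v\neq q}m(|\rho(v)|)$ minus the divisor is constant during the process. Its
initial value is $m(T)-D$, and its final value is $m([D]\cdot_qT)$.
\end{proof}

If $G$ is a plane graph, Lemma~\ref{lem:ribbon} and \eqref{eq:action} show that the
classical action with any root is $\mu_{G,G^*}$, and likewise that of $G^*$ is
$\mu_{G^*,G}$. So Theorem~\ref{thm:main} specializes to
\cite[Theorem~3.1]{CGMPWY}, together with the independence of the root proved in
\cite{CCG}.

\subsection{Digraphs and quasi-trees}
Suppose that $E$ is partitioned into cyclically ordered classes. Make each class
into a directed cycle, in such a way that the tail of each edge $e$ is the head of
the edge following $e$ in the cyclic order. Glue these cycles together at one vertex
of each. We call the resulting graph $H$ a {\em bouquet} for the partition. The sums
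of the classes generate $\C(H)$, and $E\setminus T$ is a spanning tree of $H$ exactly
when $T$ has one edge in each class.

\begin{lem}\label{lem:digraph}
Let $G$ be a digraph with sink $q$ and cyclic orders as in \S\ref{subsec:rotor},
with any edges leaving $q$ removed. Partition its edges by their tails, and let $H$
be a bouquet for this partition. Then $(G,H)$ is coherent, and $\mu_{G,H}$ is the
classical rotor-routing action.
\end{lem}

\begin{proof}
By the description of $H$, the group $\Jac(G,H)$ is the sandpile group with sink $q$,
and $\T(G,H)$ is the set of arborescences. So the pair is coherent.

Route a chip from $w$ to $q$, directing $e_0$ from $q$ to $w$. Whenever the chip is
in $G$, this graph owns exactly one edge $\rho(v)$ leaving each vertex $v$, so its
cycle is directed. Suppose that the chip is at $v\ne q$ and sits on the reverse of
the cycle edge entering $v$, as it does initially. The next move hands $\rho(v)$ to
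$H$, completing the cycle of its class. The other dart of that cycle with tail
$\rho(v)_H^-$ is $-e'$, where $e'$ follows $\rho(v)$. So the move after that hands
$e'$ to $G$ and seats the chip on $-e'$, at the head of $e'$. These two moves amount
to firing $v$, and they restore our assumption on the chip. When the chip reaches
$q$, the next edge of the cycle is $e_0$, and the process stops. Hence the two
actions agree on the generators $[w-q]$.
\end{proof}

Theorem~\ref{thm:main} thus provides a dual process for every such digraph, whether
or not it is planar or Eulerian. Figure~\ref{fig:intro} is of this type.
T\'othm\'er\'esz~\cite{Tot} shows that the action of \cite{BDK} on the quasi-trees of
a ribbon graph becomes the classical action for the medial digraph, once quasi-trees
are identified with Eulerian tours and these with arborescences. So that action,
too, is of the form $\mu_{G,H}$. The same holds for the rotor-routing actions of the
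three digraphs of a trinity in \cite{KLT}, although the symmetry among those three is
different from the one studied here.

\subsection{Perfect matchings}
Let $\Gamma$ be a bipartite graph with black vertices $V_\bullet$, white vertices
$V_\circ$, and at least one perfect matching. A signing
$\kappa\colon E\to\{\pm1\}$ of its edges determines a map
\[
K\colon\Z V_\bullet\to\Z V_\circ,\qquad b\mapsto\sum_{e=bw}\kappa(e)\,w.
\]
The signing is {\em Pfaffian} if $|\det K|$ is the number of perfect matchings. By
the theorem of Kasteleyn and Percus, a Pfaffian signing exists whenever $\Gamma$ is
planar, and for their signings $\coker K$ is called the {\em Kasteleyn cokernel};
see \cite[\S3.1]{Kup}.

\begin{cor}\label{cor:matchings}
A Pfaffian signing of $\Gamma$ and a cyclic order of the edges at each black vertex
determine a simply transitive rotor-routing action of $\coker K$ on the perfect
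matchings of $\Gamma$.
\end{cor}

\begin{proof}
Let $G$ have vertex set $V_\circ\cup\{q\}$, where $q$ is new. Let each edge $e=bw$ of
$\Gamma$ join $w$ and $q$ in $G$, oriented so that $\del_Ge=\kappa(e)(w-q)$.
Partition the edges by their black ends, and let $H$ be a bouquet for this partition.
A set of edges lies in $\T(G,H)$ exactly when it has one edge at each white vertex
and one at each black vertex. The isomorphism $\Div^0(G)\cong\Z V_\circ$ given by
$w-q\mapsto w$ takes $\del_G\C(H)$ to the image of $K$. So $\Jac(G,H)\cong\coker K$
has order $|\det K|$, the pair is coherent, and Theorem~\ref{thm:main} applies. Moves
out of $H$ depend only on the cyclic orders, so it does not matter where the cycles
of $H$ were glued.
\end{proof}

\begin{rem}
For a plane bipartite graph, the embedding supplies the cyclic orders. However, some
further choice, such as the signing, is unavoidable. The grid with $2\times4$
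vertices has five perfect matchings. Its half-turn preserves the colors and the
cyclic orders, and fixes exactly three of the matchings. If the plane graph alone
determined a torsor structure, the half-turn would act as an affine permutation of
$\Z/5$. But such a permutation has zero, one, or five fixed points.

We do not obtain an analogue of Corollary~\ref{cor:matchings} for planar graphs that
are not bipartite.
\end{rem}

\subsection{Forests with prescribed connections}
Let $\Gamma$ be a connected graph embedded in a disc, with distinct vertices
$a_1,\dots,a_k,b_k,\dots,b_1$ appearing in this order on the boundary. Let
$\mathcal F$ be the set of spanning forests with $k$ components, the $i$th of which
contains $a_i$ and $b_i$. Let $\Delta'$ be the Laplacian of $\Gamma$ with the rows
$a_i$ and the columns $b_i$ deleted.

\begin{cor}
If $\mathcal F$ is nonempty, then rotor-routing gives a simply transitive action of
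$\coker\Delta'$ on $\mathcal F$.
\end{cor}

\begin{proof}
Form $G$ from $\Gamma$ by identifying the $a_i$. Form a plane graph $G'$ from
$\Gamma$ by identifying the $b_i$ outside the disc, and let $H=(G')^*$. Then
$\T(G,H)$ consists of the common spanning trees of $G$ and $G'$. These are the
spanning forests of $\Gamma$ in which every component contains exactly one $a_i$ and
exactly one $b_j$. Planarity forces $i=j$, so $\T(G,H)=\mathcal F$.

The lattice $\C(H)$ is generated by the sums of the darts leaving the vertices other
than the $b_i$, and $\Div^0(G)$ has the coefficients of the vertices other than the
$a_i$ as coordinates. Hence $\Jac(G,H)\cong\coker\Delta'$. By the all minors
matrix-tree theorem~\cite{Cha}, $\det\Delta'$ counts the forests just described,
each with a sign that depends only on how it matches the $a_i$ with the $b_j$. So
$|\det\Delta'|=|\mathcal F|$, and the pair is coherent.
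\end{proof}

%%==========================================================
\section{Duality for pairs of lattices}\label{S:lattices}
%%==========================================================

The group $\Jac(G,H)$ and the set $\T(G,H)$ depend only on the lattices $\C(G)$ and
$\C(H)$. We now replace these by arbitrary lattices.

Let $E$ be an ordered set of size $n$, and let $U,W\subseteq\Z E$ be subgroups of
ranks $r$ and $n-r$. For $B\subseteq E$, let $\omega_B$ be the exterior product of
the elements of $B$ in increasing order. Choose bases of $U$ and $W$, and write their
exterior products as $\sum_{|B|=r}U_B\,\omega_B$ and $\sum_{|B|=n-r}W_B\,\omega_B$.
For $|T|=n-r$, define the integer $\eta(T)$ by
\[
U_{E\setminus T}\,W_T\;\omega_{E\setminus T}\wedge\omega_T=\eta(T)\,\omega_E,
\]
and let $\T(U,W)=\{T:\eta(T)\neq0\}$. We call $(U,W)$ a {\em Pfaffian pair} if this
set is nonempty and $\eta$ is identically $1$ or identically $-1$ on it; compare the
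Pfaffian pairs of matrices in \cite{MO}. The two bases together have determinant
$\sum_T\eta(T)$. So for a Pfaffian pair, the group $\Jac(U,W)=\Z E/(U+W)$ has order
$|\T(U,W)|$.

As in \cite{BBY}, we make a generic shift. Call $p\in\R E$ {\em generic} if its
coordinates and $1$ are linearly independent over $\mathbb Q$. Fix generic $p$ and
$p'$, and for $B\subseteq E$ let
\[
Y_U(B)=\{y\in p+\R U: y_e\in\Z\text{ for all }e\in B\}.
\]
Define $Y_W(B)$ in the same way from $p'+\R W$. If the coordinates in $B$ are
linearly dependent on $U$, then $Y_U(B)$ is empty: an integer dependence with
coefficients $c_e$ makes $\sum c_ey_e=\sum c_ep_e$ irrational. If $|B|=r$ and
$U_B\neq0$, then projection to $\R B$ shows that $Y_U(B)$ consists of $|U_B|$ orbits
under translation by $U$.

For a Pfaffian pair and $T\in\T(U,W)$, we have $|U_{E\setminus T}|=|W_T|=1$. Thus
\[
\alpha(T)=\bigl[\lfloor y\rfloor+\lfloor y'\rfloor\bigr]\in\Jac(U,W),\qquad
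y\in Y_U(E\setminus T),\quad y'\in Y_W(T),
\]
is well defined, where floors are taken coordinatewise.

\begin{thm}\label{thm:lattices}
For every Pfaffian pair $(U,W)$ and all generic $p,p'$, the map $\alpha$ is a
bijection. Hence the rule $\alpha(s\cdot T)=\alpha(T)-s$ defines a simply transitive
action of $\Jac(U,W)$ on $\T(U,W)$. Complementation carries it to the action defined
by $(W,U)$ and $p',p$. If $U=\C(G)$ and $W=\C(H)$ for a coherent pair $(G,H)$, then
this action is $\mu_{G,H}$ for suitable $p,p'$.
\end{thm}

Let $R$ be the integral group ring of $\Jac(U,W)$, and write $t^c\in R$ for the class
of $c\in\Z E$. Let $\theta$ be the $R$-linear antiderivation of the exterior algebra
of $RE$ with $\theta(e)=1-t^{-e}$ for $e\in E$. Set
\[
\zeta_U=\sum_{|B|=r}\sgn(U_B)\sum_{y\in Y_U(B)/U}t^{\lfloor y\rfloor}\,\omega_B,
\]
and define $\zeta_W$ likewise.

\begin{lem}\label{lem:cycle}
We have $\theta(\zeta_U)=0$ and $\theta(\zeta_W)=0$.
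\end{lem}

\begin{proof}
It suffices to treat $U$, and we may assume $r\geq1$. Fix $I\subseteq E$ of size
$r-1$. Write the basis of $U$ as the rows of a matrix, and let $g_e$ be the
determinant of column $e$ followed by the columns in $I$. The coefficient of
$\omega_I$ in $\theta(\zeta_U)$ is
\begin{equation}\label{eq:jumps}
\sum_{e\notin I}\sgn(g_e)\sum_{y\in Y_U(I\cup\{e\})/U}
\bigl(t^{\lfloor y\rfloor}-t^{\lfloor y\rfloor-e}\bigr).
\end{equation}
This vanishes if $g=\sum g_ee$ is zero, so suppose $g\ne0$. Expanding the determinants
along their first column shows that $g\in U$. Also, $g$ spans the line in $\R U$ on
which the coordinates in $I$ vanish. Hence $Y_U(I)/U$ is a finite union of circles
parallel to $g$.

Travel around these circles in the direction of $g$. The function
$y\mapsto t^{\lfloor y\rfloor}$ is well defined on them, and it is locally constant
except where a coordinate $e\notin I$ is an integer. At such a point, genericity
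implies that $e$ is unique and $g_e\neq0$, and the function jumps by
$\sgn(g_e)(t^{\lfloor y\rfloor}-t^{\lfloor y\rfloor-e})$. So \eqref{eq:jumps} is the
sum of all the jumps around the circles, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
By the definitions of $\eta$ and $\alpha$,
\[
\zeta_U\wedge\zeta_W=\pm N\omega_E,\qquad N=\sum_{T\in\T(U,W)}t^{\alpha(T)}.
\]
Lemma~\ref{lem:cycle} gives $\theta(N\omega_E)=0$, which says that $(1-t^{-e})N=0$
for every $e\in E$. So $N$ is invariant under translation by the group, and all
fibers of $\alpha$ have the same size. As $|\T(U,W)|=|\Jac(U,W)|$, that size is one.
The formula for $\alpha(T)$ is unchanged when we exchange $(U,p)$ with $(W,p')$ and
$T$ with $E\setminus T$, which proves compatibility with complementation.

Finally, let $U=\C(G)$ and $W=\C(H)$ for a coherent pair. Then $U_B=\pm1$ if
$E\setminus B$ is a spanning tree of $G$, and $U_B=0$ otherwise; the same holds for
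$W$ and $H$. So $\T(U,W)=\T(G,H)$, and coherence forces $\eta$ to have constant sign.
Pick $q\in V$, and choose a generic $p$ with
\[
\del_Gp=\sum_{v\neq q}a_v(q-v),\qquad a_v>0,\quad\sum_{v\ne q}a_v<1.
\]
For $T\in\T(G,H)$, take $y$ to be the vector supported on $T$ with
$\del_Gy=\del_Gp$. For $e\in T$, we have $0<y_e<1$ if $e$ points towards $q$, and
$-1<y_e<0$ if it points away from $q$. So $-\lfloor y\rfloor$ is the sum of the edges
of $T$ pointing away from $q$, and
\[
\del_G\lfloor y\rfloor=\sum_{e\in T}e_G^--\sum_{v\neq q}v.
\]
Choosing $p'$ in the same way for $H$, we find that $\del_H\lfloor y'\rfloor$ is
$\sum_{e\notin T}e_H^-$ up to a term independent of $T$. The image of $\alpha(T)$ in
$P$ is therefore $m(T)$ plus a constant, and the action is the one given by
\eqref{eq:action}.
\end{proof}

\begin{rem}
Let $U$ and $W$ be the flow and cut lattices of a regular matroid, and take $p,p'$
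near $0$. Then $\lfloor y\rfloor+\lfloor y'\rfloor$ records the signs of $p$ on the
fundamental cocircuits of $T$ and of $p'$ on its fundamental circuits, and $\alpha$
is the bijection of \cite{BBY}.

Next, let $A$ be an integer skew-symmetric matrix with all principal minors $0$ or
$1$, and let $U$ and $W$ be the row lattices of $(I\mid A)$ and $(I\mid-I)$. The
nonzero numbers $|\eta(T)|$ are the nonzero principal minors of $A$. Their sum is
$\det(I+A)=|\sum_T\eta(T)|$, so the pair is Pfaffian. Theorem~\ref{thm:lattices} then
recovers the existence, proved in \cite{BDK}, of simply transitive actions of the
Jacobian of a regular orthogonal matroid on its bases. In both settings the lattices
satisfy an orthogonality relation, and Theorem~\ref{thm:lattices} shows that no such
relation is needed.
\end{rem}

\end{document}
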